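\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\hocolim}{\operatorname{hocolim}}

\begin{document}

\title{Realizing Stanley--Reisner rings as cohomology rings}
\author{Claude}
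\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Steenrod's realization problem for two classes of graded
Stanley--Reisner rings over $\Z$. The first consists of all those with
generators in degrees $2$, $4$ and $6$. The second allows generators in
arbitrary even degrees, and contains all Gorenstein Stanley--Reisner
rings. As a consequence, the algebra which Stanley and Takeda attach to
a graph and an integer $n$ is the cohomology of a space exactly when the
graph is $n$--colourable, so their topological chromatic number is the
ordinary chromatic number. Following Andersen and Grodal's treatment of
polynomial rings, we pass to centralizers of elementary abelian
$p$--subgroups. Suitable centralizers are $p$--compact groups, even when
the space itself does not come from one.
\end{abstract}

\maketitle

\section{Introduction}

Steenrod's problem \cite{St61} asks which graded rings are cohomology
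rings of spaces. Andersen--Grodal \cite{AG08} solved it for polynomial
rings. For Stanley--Reisner rings it has remained open, and
Stanley--Takeda \cite{ST25} found that there it is tied to graph
colouring. For a finite simple graph $\Gamma$, let $A(n,\Gamma)$ be the
quotient of
$$
\Z[x_1,\ldots,x_n]\otimes\Z[y_v \mid v\text{ a vertex of }\Gamma],
\qquad |x_i|=4,\quad |y_v|=6,
$$
by all products of distinct $y_v$ whose indices form neither a vertex
nor an edge. Our first result says exactly when this ring occurs.

\begin{thm}\label{graph}
There is a space $X$ with $H^*(X;\Z)\cong A(n,\Gamma)$ if and only if
$\Gamma$ is $n$--colourable.
\end{thm}

This is a special case of a classification, which we state after
reviewing earlier work. Let $K$ be a finite simplicial complex in which
each vertex has a positive even degree. Its Stanley--Reisner ring $R[K]$
is the polynomial $R$--algebra on the vertices modulo the monomials
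whose support is not a face. We call it \emph{realizable} if it is
isomorphic, as a graded algebra, to $H^*(X;R)$ for some space $X$.

Davis--Januszkiewicz \cite{DJ91} realized $\Z[K]$ when all degrees are
$2$, and polyhedral products do the same when all degrees are $2$ or $4$
(see \cite{BBCG10}). When $K$ is a simplex, the theorem of
Andersen--Grodal says that the multiset of degrees must be a union of
multisets $\{2\}$, $\{4,6,\ldots,2n\}$ and $\{4,8,\ldots,4n\}$.
So--Stanley \cite{SS20} realized monomial ideal rings modulo torsion.
Takeda \cite{Ta24} constructed realizations as homotopy colimits of
classifying spaces. He also solved the problem under a hypothesis on
generators of equal degree, which in particular rules out faces with two
vertices of degree $4$.

The rings $A(n,\Gamma)$ are basic examples beyond that hypothesis.
Stanley--Takeda \cite{ST25} showed that an $n$--colouring gives a
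realization, and that the Steenrod operations of a realization give a
\emph{span colouring}, a linear relaxation of a colouring. The least $n$
for which $A(n,\Gamma)$ is realizable, their topological chromatic
number, therefore lies between the span chromatic number and the
chromatic number. Hu--Stanley \cite{HS25} related further families of
rings to span colourings. Theorem~\ref{graph} says that the upper bound
is always the true value.

To state the general results, define a \emph{flat} of $K$ to be a set
obtained by intersecting one or more facets and deleting the vertices of
degree $2$. The \emph{type} of a set of vertices is the multiset of
their degrees. An \emph{admissible colouring} of $K$ is a partition of
the vertices of degree at least $4$ such that each class meets each flat
in a set which is empty, or of type $\{4,6,\ldots,2n\}$, or of type
$\{4,8,\ldots,4n\}$.

We call $K$ \emph{saturated} if every set lying between two flats is a
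flat. This holds for the join of a simplex with a complex in which each
codimension one face of a facet lies in a second facet. Hence Gorenstein
complexes, matroid complexes, iterated cones on closed pseudomanifolds,
and iterated cones on graphs of minimal valency at least two are all
saturated.

\begin{thm}\label{saturated}
Let $K$ be saturated, with vertices in arbitrary positive even degrees.
Then $\Z[K]$ is realizable if and only if $K$ has an admissible
colouring.
\end{thm}

For a simplex this is the theorem of Andersen--Grodal. For another
illustration, let $\Gamma$ be a graph of minimal valency at least two.
Then $H^*(B\SU(k-1);\Z)^{\otimes n}\otimes\Z[\Gamma]$, with the vertices
of $\Gamma$ in degree $2k\geq 6$, is realizable if and only if $\Gamma$
is $n$--colourable. The same holds for
$H^*(B\Sp(k-1);\Z)^{\otimes n}\otimes\Z[\Gamma]$, with the vertices in
degree $4k\geq 8$.

Without saturation, admissible colourings are no longer necessary, even
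in degrees $4$ and $6$ (Remark~\ref{nocolouring}). In these degrees the
right notion is the following. A \emph{$p$--frame} on $K$ assigns to
each flat $\sigma$ a family $F_\sigma$ of pairs $(q,c)$ of elements of
the polynomial ring $\F_p[\sigma]$, of degrees $4$ and $6$, subject to
two conditions.
\begin{enumerate}
\item[(F1)] The elements $q$ form a basis in degree $4$, and the
non-zero elements $c$ form a basis in degree $6$.
\item[(F2)] For flats $\tau\subseteq\sigma$, each pair in $F_\sigma$
restricts either to $(0,0)$ or to $(k^2q',k^3c')$, for some
$(q',c')\in F_\tau$ and $k\in\F_p^\times$.
\end{enumerate}
Here restriction sets the vertices outside $\tau$ equal to zero. The
pairs should be thought of as the Chern classes $(c_2,c_3)$ of the
factors in a product of copies of $\SU(2)$ and $\SU(3)$.

\begin{thm}\label{frames}
Let $K$ be any finite simplicial complex with vertices in degrees $2$,
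$4$ and $6$, and let $R$ be a subring of $\Q$. Then $R[K]$ is realizable
if and only if $K$ has a $p$--frame for every prime
$p\not\equiv 1\pmod 3$ which is not invertible in $R$.
\end{thm}

In contrast to the polynomial case, the prime $2$ alone does not decide
the matter over $\Z$ (Remark~\ref{prime3}). The criterion is
nevertheless a finite one.

\begin{cor}\label{algorithm}
For complexes with vertices in degrees $2$, $4$ and $6$, realizability
of $\Z[K]$ is decidable and NP--hard.
\end{cor}

The case not settled here is that of a non-saturated complex with a
vertex of degree at least $8$.

\medskip
Our starting point is the key step of \cite{AG08}, namely the proof of
\cite[Lem.~4.2]{AG08}: polynomial cohomology in even degrees is
inherited by centralizers of elementary abelian $p$--subgroups. A
sufficiently generic subgroup sees only one facet of $K$, so its
centralizer is a connected $p$--compact group and has a maximal torus.
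In Section~\ref{toW} we compare these tori by means of $K$--theory, and
obtain a compatible system of $p$--adic reflection groups indexed by the
flats. Section~\ref{toX} goes in the other direction and builds spaces
from colourings and frames. The last two sections determine how the
reflection groups can be embedded in each other. The colours turn out to
be the irreducible factors of the smallest group.

\medskip\noindent
\emph{Notation and recollections:}
We write $\hat X$ for the $\F_p$--completion of $X$. A \emph{lattice} is
a finitely generated free $\Z_p$--module $L$. We identify
$H^*(K(L,2);\Z_p)$ with the ring $\Z_p[L]$ of polynomial functions on
$L$. Linear forms have degree $2$, and degrees of reflection groups are
doubled accordingly.

If $H^*(Y;\F_p)$ is a polynomial algebra on finitely many generators of
even degree, then $\hat Y$ is the classifying space of a connected
$p$--compact group, and its maximal torus $K(L,2)\to\hat Y$ identifies
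$H^*(Y;\Z_p)$ with the Weyl group invariants in $\Z_p[L]$; see
\cite[Prop.~2.2]{AG08} and \cite[Thm.~12.1]{AGMV08}.

Let $E$ be an elementary abelian $p$--group. Lannes' functor $T_E$ is
exact. For a finitely generated connected unstable algebra $H$, the
algebra $T_EH$ is a product of connected algebras $T_fH$, one for each
morphism $f\colon H\to H^*(BE;\F_p)$ \cite{La92}. We use the following
facts.
\begin{enumerate}
\item[(T1)] $T_fH$ is a finite $H$--module \cite[\S1]{He96}.
\item[(T2)] If $H$ is polynomial and concentrated in even degrees, then
so is $T_fH$ \cite[Prop.~2.1.3]{La92}, \cite[Thm.~1.2]{DW98}.
\item[(T3)] Suppose that $H=H^*(X;\F_p)$ for a simply connected
$\F_p$--complete space $X$, and that $T_fH$ vanishes in degree $1$. Then
$f$ is induced by a map, and the corresponding component $\map(BE,X)_f$
has cohomology $T_fH$ \cite[Thm.~3.1.1, Cor.~3.4.3]{La92}.
\end{enumerate}

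\section{From spaces to reflection groups}\label{toW}

In this section we fix a subring $R\subseteq\Q$, a space $X$ with
$H^*(X;R)\cong R[K]$, and a prime $p$ which is not invertible in $R$.
Since $R[K]$ is torsion free, we have $H^*(X;\Z/p^k)\cong(\Z/p^k)[K]$
for all $k$. Thus $X$ is $\F_p$--good, $\hat X$ is simply connected, and
$H^*(\hat X;\Z_p)\cong\Z_p[K]$.

\begin{prop}\label{system}
For each flat $\sigma$ there are a lattice $L_\sigma$, a finite group
$W_\sigma\leq\GL(L_\sigma)$ and a map $K(L_\sigma,2)\to\hat X$ with the
following properties.
\begin{enumerate}
\item The map induced in cohomology has the form
$$
\Z_p[K]\twoheadrightarrow\Z_p[\sigma]\xrightarrow{\cong}
\Z_p[L_\sigma]^{W_\sigma}\subseteq\Z_p[L_\sigma].
$$
\item For flats $\tau\subseteq\sigma$, the restriction
$\Z_p[\sigma]\to\Z_p[\tau]$ is induced by an injective linear map
$L_\tau\to L_\sigma$. This map is unique up to composition with an
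element of $W_\sigma$.
\end{enumerate}
\end{prop}

For any face $\sigma$, let us call $K(L,2)\to\hat X$ a \emph{torus for
$\sigma$} if the induced map in cohomology factors through a finite
injection $\Z_p[\sigma]\to\Z_p[L]$. We write $\ft=L\otimes\Q$ and
$\A^\sigma=\Spec\Q_p[\sigma]$, so that a torus for $\sigma$ gives a
finite surjection of varieties $\ft\to\A^\sigma$. We begin with the
facets. The use of $T_E$ to produce tori goes back to
Dwyer--Miller--Wilkerson \cite{DMW92}.

\begin{lemma}\label{facet}
Every facet $\sigma$ of $K$ has a torus.
\end{lemma}

\begin{proof}
Put $H=\F_p[K]$, and let $\mu$ be the product of the vertices of
$\sigma$. The kernel of $H\to\F_p[\sigma]$ is the annihilator of any
positive power of $\mu$. A given Steenrod operation commutes with
multiplication by $\mu^{p^k}$ for $k$ large, so this kernel is closed
under the Steenrod algebra. Hence $\F_p[\sigma]$ is an unstable algebra,
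and by Adams--Wilkerson \cite{AW80} it embeds as such in $H^*(BE;\F_p)$
for some $E$. Let $f\colon H\to H^*(BE;\F_p)$ be the composite.

Now $H$ embeds in the product of the unstable algebras $\F_p[\sigma']$,
where $\sigma'$ runs through the facets. Since $f(\mu)\neq0$, the
morphism $f$ does not factor through $\F_p[\sigma']$ for
$\sigma'\neq\sigma$. Exactness of $T_E$ therefore gives
$T_fH\cong T_f\F_p[\sigma]$. By (T2) and (T3), the space
$Y=\map(BE,\hat X)_f$ has polynomial mod $p$ cohomology, concentrated in
even degrees.

Evaluation $Y\to\hat X$ induces a map $\F_p[\sigma]\to H^*(Y;\F_p)$,
which is finite by (T1). It is injective, because translation in $BE$
gives a factorization $BE\to Y\to\hat X$ of the map inducing $f$. In
particular $\mu$ is non-zero in the integral domain $H^*(Y;\Z_p)$, so
$\Z_p[K]\to H^*(Y;\Z_p)$ factors through $\Z_p[\sigma]$. The resulting
map is finite and injective, since this is true modulo $p$. The maximal
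torus of $\hat Y$ is then a torus for $\sigma$.
\end{proof}

The next lemma compares different tori. It uses the integrality of
$K$--theory in the spirit of Adams--Mahmud \cite{AM76}, and is an
elementary relative of Chai's rigidity theorem for formal tori
\cite{Ch08}.

\begin{lemma}\label{linear}
Let $g\colon K(L,2)\to\hat X$ and $g'\colon K(L',2)\to\hat X$ be maps,
and let $Z\subseteq\ft\times\ft'$ be the reduced subvariety defined by
the equations $g^*h(a)=g'^*h(a')$ for $h\in\Z_p[K]$. Then $Z$ is a
finite union of linear subspaces defined over $\Q_p$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Hom(L\oplus L',\Z_p)$. The $p$--adic $K$--theory of
$K(L\oplus L',2)$ is the completed group ring $\Z_p[[\Lambda]]$, that
is, the ring of $\Z_p$--valued measures on $\Lambda$. The components of
the Chern character of a measure $\nu$ are the polynomial functions
$$
\ch_i(\nu)(a)=\frac1{i!}\int_\Lambda\lambda(a)^i\,d\nu(\lambda).
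$$

Let $Z_0$ be an irreducible component of $Z$ over $\Q_p$. Since $\C_p$
has infinite transcendence degree over $\Q_p$, we can choose a generic
point $z\in Z_0(\C_p)$. Let $\Lambda_z$ be the kernel of evaluation at
$z$, and let $U\subseteq\ft\times\ft'$ be the subspace annihilated by
$\Lambda_z$. Then $U$ is defined over $\Q_p$ and contains $z$, so it
contains $Z_0$.

Take $\xi\in K^0(\hat X;\Z_p)$ and put
$\nu=g^*\xi\otimes1-1\otimes g'^*\xi$. As $z\in Z$, we have
$\ch_i(\nu)(z)=0$ for all $i$. Evaluation at $z$ identifies
$\Lambda/\Lambda_z$ with a compact subset of $\C_p$, and we have just
seen that the image of $\nu$ on this set annihilates all polynomials.
Polynomials are uniformly dense in the continuous $\C_p$--valued
functions on a compact subset of $\C_p$ \cite{Ka50}. Hence the image of
$\nu$ is zero, and every $\ch_i(\nu)$ vanishes on $U$.

The Atiyah--Hirzebruch spectral sequence of $\hat X$ collapses for
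degree reasons, so every homogeneous $h\in\Z_p[K]$ is the leading term
of some $\ch(\xi)$. It follows that $U\subseteq Z$, and therefore
$Z_0=U$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{system}]
Suppose that we have tori for two faces $\sigma$ and $\sigma'$. The
variety $Z$ of Lemma~\ref{linear} is finite over
$\A^{\sigma\cap\sigma'}$ and maps onto it, so one of its components maps
onto it. The image of this component in $\ft$ is a subspace $U$, and
$K(L\cap U,2)\to\hat X$ is a torus for $\sigma\cap\sigma'$. A vertex of
degree $2$ is a linear form on $L$, and passing to its kernel deletes
that vertex. By Lemma~\ref{facet} we can therefore choose a torus for
every flat.

Let $\tau\subseteq\sigma$ be flats. Now
$Z\subseteq\ft_\tau\times\ft_\sigma$ is finite over $\ft_\tau$ and maps
onto it. The components which map onto $\ft_\tau$ are linear, so they
are precisely the graphs of the linear maps $\ft_\tau\to\ft_\sigma$ over
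$\A^\sigma$. Such maps thus exist, and they are injective because
$\ft_\tau\to\A^\tau$ is finite. They carry $L_\tau$ into $L_\sigma$,
since integrality of $\Z_p[L_\sigma]$ over $\Z_p[\sigma]$ gives
$$
L_\sigma=\{a\in\ft_\sigma\mid v(a)\in\Z_p\text{ for all }v\in\sigma\}.
$$

For $\tau=\sigma$ these maps form a finite group $W_\sigma$, and the
generic fibre of $\ft_\sigma\to\A^\sigma$ is a single orbit. Hence
$\Z_p[\sigma]\subseteq\Z_p[L_\sigma]^{W_\sigma}$ is an integral
extension of rings with the same field of fractions. The smaller ring is
normal, so they are equal, and this proves (1). Finally, two maps
$\phi,\phi'$ as in (2) satisfy $\phi'(a)\in W_\sigma\phi(a)$ for every
$a$. Since $\ft_\tau$ is not a finite union of proper subspaces,
$\phi'=w\phi$ for a single $w\in W_\sigma$.
\end{proof}

\begin{rem}\label{factors}
By the Shephard--Todd theorem, $W_\sigma$ is a reflection group whose
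degrees are the type of $\sigma$. No degree equals $2$, so $\ft_\sigma$
is a direct sum of non-trivial irreducible reflection representations,
which we call its \emph{factors}. The group $W_\sigma$ is the product of
the corresponding groups, and every stable subspace is a sum of factors.

For $\tau\subseteq\sigma$ we regard $\ft_\tau$ as a subspace of
$\ft_\sigma$. By (2), $W_\tau$ is the group induced on it by its
stabilizer in $W_\sigma$. Also by (2), the intersection of $\ft_\tau$
with a factor of $\ft_\sigma$ is a $W_\tau$--stable subspace of
$\ft_\tau$ which does not depend on the chosen embedding.
\end{rem}

\section{From colourings and frames to spaces}\label{toX}

In this section we prove that the conditions in the theorems are
sufficient.

\begin{prop}\label{construct}
\begin{enumerate}
\item If $K$ has an admissible colouring, then $\Z[K]$ is realizable.
\item Let $R\subseteq\Q$, and let all vertices have degree at most $6$.
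If $K$ has a $p$--frame for each prime $p\not\equiv1\pmod3$ which is not
invertible in $R$, then $R[K]$ is realizable.
\end{enumerate}
\end{prop}

Part (1) and the next lemma are in essence Takeda's construction
\cite{Ta24} (see also \cite{ST25}). Let $\mathcal S$ be a non-empty
family of sets of vertices which is closed under intersection. By an
\emph{$R$--diagram} on $\mathcal S$ we mean a functor
$\sigma\mapsto Y_\sigma$ from $(\mathcal S,\subseteq)$ to spaces,
together with a natural isomorphism $H^*(Y_\sigma;R)\cong R[\sigma]$.
Here $R$ may also be $\Z_p$.

\begin{lemma}\label{hocolim}
The homotopy colimit of an $R$--diagram on $\mathcal S$ has cohomology
$R[K']$, where $K'$ is the complex generated by $\mathcal S$. In
particular $R[K]$ is realizable if there is an $R$--diagram on the flats
of $K$.
\end{lemma}

\begin{proof}
The contravariant functor $\sigma\mapsto R[\sigma]$ is a direct sum
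indexed by the monomials of $R[K']$. The summand of a monomial has value
$R$ on the members of $\mathcal S$ which contain its support, and is
zero elsewhere. There is a least such member, so the summand is
coinduced. It thus has limit $R$ and no higher limits, and the first
claim follows from the Bousfield--Kan spectral sequence.

For the second claim, let $\mathcal S$ consist of the intersections of
facets. To each of them assign the space of the corresponding flat,
multiplied by one copy of $\C P^\infty$ for each of its vertices of
degree $2$.
\end{proof}

\begin{lemma}\label{local}
Let all vertices have degree at most $6$. If $p\equiv1\pmod3$, or if $K$
has a $p$--frame, then there is a $\Z_p$--diagram on the flats of $K$
consisting of classifying spaces of connected $p$--compact groups.
\end{lemma}

\begin{proof}
If $p\equiv1\pmod 3$, then a polynomial ring on one generator of degree
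$4$ or $6$ is the cohomology of such a classifying space \cite{CE74}. We
take the product of these spaces over the vertices of $\sigma$.

Now suppose that a $p$--frame is given. We first find pointed spaces
$Y_2\subseteq Y_3$ with an action of $\F_p^\times$, such that $-1$ acts
trivially on $Y_2$, the inclusion induces
$\Z_p[c_2,c_3]\to\Z_p[c_2]$, and $k\in\F_p^\times\subseteq\Z_p^\times$
multiplies $c_i$ by $k^i$. For $p=2$ take the completions of
$B\SU(2)\subseteq B\SU(3)$.

For $p$ odd we use \cite[Thm.~B]{BM07}: an outer action of a finite
group of order prime to $p$ on a connected $p$--compact group lifts to
an action, and the homotopy fixed points form a connected $p$--compact
group. As a space the latter is a retract of the original group, and the
rational cohomology of its classifying space is generated by the
coinvariants of the indecomposables. Thus $\F_p^\times$ acts by unstable
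Adams operations on a model $Y$ for the completion of $B\SU(3)$. Put
$Y_3=\map(E\F_p^\times,Y)$, let $Y_2$ be the fixed set of $-1$, and take
a fixed point of $\F_p^\times$ as base point. Then $H^*(Y_2;\Z_p)$ is
polynomial on one class of degree $4$. We can take this class to be
$c_2$, since $\pi_4(Y_2)=\pi_4(Y_3)^{\{\pm1\}}=\pi_4(Y_3)$.

Define $Y_\sigma$ as a product with one factor for each
$(q,c)\in F_\sigma$, namely $Y_2$ if $c=0$ and $Y_3$ otherwise. For
$\tau\subseteq\sigma$, define $Y_\tau\to Y_\sigma$ one coordinate at a
time. If $(q,c)$ restricts to $(0,0)$, use the constant map. If it
restricts to $(k^2q',k^3c')$, project to the factor of $(q',c')$ and
apply $k$. The element $k$ is unique if $c'\neq0$, and unique up to sign
if $c'=0$. So the maps are well defined and form a functor.

Sending the Chern classes of each factor to the corresponding pair gives
a natural isomorphism $H^j(Y_\sigma;\F_p)\cong\F_p[\sigma]^j$ for
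$j=4,6$. It remains to lift it. For a vertex $v$ of degree $j$, let
$\bar v$ be the least flat containing $v$, and lift the functional
``coefficient of $v$'' to $\ell_v\colon H^j(Y_{\bar v};\Z_p)\to\Z_p$.
Then
\begin{equation}\label{lift}
H^j(Y_\sigma;\Z_p)\to\Z_p[\sigma]^j,\qquad
m\mapsto\sum_{v\in\sigma,\ |v|=j}\ell_v(m|_{Y_{\bar v}})\,v
\end{equation}
is natural in $\sigma$. It is an isomorphism, because it is one modulo
$p$. Both algebras are freely generated by their parts of degrees $4$
and $6$, so we have a $\Z_p$--diagram.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{construct}]
For (1), regard $\SU(n)$ and $\Sp(n)\subseteq\SU(2n)$ as subgroups of
$\SU(\infty)$ in the standard way. In the cohomology of each classifying
space, the Chern classes which do not vanish are polynomial generators.
Moreover, one of these groups is contained in another whenever its
degrees are among those of the other. Assign to a flat $\sigma$ the
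product, over all colour classes $C$, of the classifying spaces of the
groups whose degrees are the type of $C\cap\sigma$. This is a
$\Z$--diagram, and Lemma~\ref{hocolim} applies.

For (2) we adapt the arithmetic gluing of \cite[Prop.~3.1]{AG08} to
diagrams. Let $p$ run through the primes which are not invertible in
$R$, and let $Y^p$ be the diagram of Lemma~\ref{local}. Replacing
$Y^p_\sigma$ by $\hocolim_{\tau\subseteq\sigma}Y^p_\tau$, we may assume
that all the $Y^p_\sigma$ are subcomplexes of the homotopy colimit. By
Lemma~\ref{hocolim}, a vertex $v$ of degree at least $4$ is a cohomology
class of the homotopy colimit, and it vanishes on the union of the
$Y^p_\sigma$ with $v\notin\sigma$. Represent it by a map to
$K(\Z_p,|v|)$ which is constant on that union. Writing
$K_\sigma(A)=\prod_{v\in\sigma}K(A,|v|)$, we obtain maps
$Y^p_\sigma\to K_\sigma(\Z_p)$ which are strictly natural in $\sigma$.
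Let $Y_\sigma$ be the functorial homotopy pull-back of
$$
K_\sigma(\Z)\longrightarrow\prod_pK_\sigma(\Z_p)
\longleftarrow\prod_pY^p_\sigma .
$$

The map $Y^p_\sigma\to K_\sigma(\Z_p)$ is a rational equivalence of
$3$--connected spaces whose homotopy groups are finitely generated over
$\Z_p$. Its fibre $F_p$ is therefore simply connected, with finite
$p$--groups as homotopy groups. The map is also an isomorphism on mod
$p$ cohomology in degrees below $2p$, so the connectivity of $F_p$ tends
to infinity with $p$.

The fibration $\prod_pF_p\to Y_\sigma\to K_\sigma(\Z)$ now shows that
$Y_\sigma$ is simply connected of finite type, that
$Y_\sigma\to K_\sigma(\Z)$ is a rational equivalence, and that
$Y_\sigma\to Y^p_\sigma$ is a mod $p$ equivalence. The fundamental
classes of $K_\sigma(\Z)$ give a natural map
$R[\sigma]\to H^*(Y_\sigma;R)$. It becomes an isomorphism after
tensoring with $\Q$ and with each $\Z_p$, and hence is an isomorphism.
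Lemma~\ref{hocolim} finishes the proof.
\end{proof}

\section{Reflection groups with degrees at most six}

In this section we extract frames from the reflection groups of
Section~\ref{toW}, and deduce Theorems~\ref{frames} and \ref{graph}.

\begin{prop}\label{getframe}
Let all vertices have degree at most $6$, and suppose that $R[K]$ is
realizable. If $p\not\equiv1\pmod3$ is not invertible in $R$, then $K$
has a $p$--frame.
\end{prop}

For such a prime, $\Q_p$ has no primitive cube root of unity. By the
classification of $\Q_p$--reflection groups \cite{CE74}, the irreducible
ones with all degrees in $\{4,6\}$ are then the symmetric groups
$\Sigma_2$ and $\Sigma_3$. We first determine the lattices. Let
$M_n\subseteq\Z_p^n$ consist of the vectors with coordinate sum zero.

\begin{lemma}\label{lattice}
In the situation of Proposition~\ref{getframe}, each
$(W_\sigma,L_\sigma)$ is a product of copies of $(\Sigma_2,M_2)$ and
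$(\Sigma_3,M_3)$.
\end{lemma}

\begin{proof}
We drop the subscript $\sigma$ from $W$ and $L$. Suppose first that $p$
is odd, so that $W$ acts faithfully on $L/p$. The ring $\F_p[L/p]$ is
free of rank $|W|$ over the normal subring $\F_p[\sigma]$, and hence
$\F_p[\sigma]=\F_p[L/p]^W$. In particular there is no non-zero invariant
linear form on $L/p$. By Nakayama's lemma, $L$ is then the sum of the
rank one submodules $(1-s)L$, where $s$ runs through the reflections.
The reflections of a factor $\Sigma_n$ are conjugate, so their
submodules span a copy of $M_n$ in that factor. This proves the claim
for $p$ odd.

Now let $p=2$. The idempotents of the normal subgroups of order $3$
split $L$ as the sum of a lattice $L_0$ and one lattice for each factor
$\Sigma_3$. The latter are isomorphic to $M_3$, because $M_3/2$ is
irreducible. Let $e_1,\ldots,e_r\in L_0$ be primitive vectors in the
one-dimensional factors. We must show that they are linearly independent
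modulo $2$.

The group $W$ contains an element acting as $-1$ on $L_0$, so all
classes of degree $6$ in $\Z_2[K]$ vanish on $L_0$. Let $q$ be the
restriction to $L_0$ of a class of degree $4$. Since the restriction is
induced by a map of spaces, the reduction of $q$ is killed by $Sq^2$.
This says that the mixed terms of $q$ have even coefficients. Thus
$q(a)=b(a,a)$ for a $W$--invariant symmetric bilinear form $b$ with
values in $\Z_2$, and invariance gives $b(e_i,e_j)=0$ for $i\neq j$.

Suppose that $\sum_{j\in I}e_j\in2L_0$ and $i\in I$. Then
$q(e_i)=b(e_i,\sum_{j\in I}e_j)$ is even for every $q$. So all vertices
of $\sigma$ vanish at the non-zero point $e_i$ of $L/2$. This
contradicts the finiteness of $\F_2[L/2]$ over $\F_2[\sigma]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{getframe}]
By Lemma~\ref{lattice}, $\Z_p[\sigma]$ is the polynomial ring on the
elementary symmetric functions $c_2$ and $c_3$ of the summands of
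$L_\sigma$, where $c_3=0$ is omitted for $M_2$. Let $F_\sigma$ consist
of the pairs $(c_2,c_3)$, reduced modulo $p$. Then (F1) holds.

For (F2), let $\phi\colon L_\tau\to M_n$ be a component of the embedding
$L_\tau\to L_\sigma$. For every $w\in W_\tau$ there is a
$w'\in\Sigma_n$ with $\phi w=w'\phi$. So the kernel of $\phi$ is a sum
of summands of $L_\tau$. The sum of the remaining summands embeds in
$M_n$, in such a way that its reflection group is induced by elements of
$\Sigma_n$.

If the image has rank $1$, it lies in a line on which an element of
$\Sigma_n$ acts as $-1$, that is, in a root line. If it has rank $2$,
the reflection group is a subgroup of $\Sigma_3$. It therefore cannot be
$\Sigma_2\times\Sigma_2$, and must be $\Sigma_3$. As all automorphisms
of $\Sigma_3$ are inner, Schur's lemma then shows that the embedding is
a scalar multiple of an element of $\Sigma_3$.

Thus, up to the action of $\Sigma_n$, a non-zero $\phi$ is the
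projection to one summand followed by $k$ times the standard inclusion,
for some $k\in\Z_p$. It pulls $(c_2,c_3)$ back to $(k^2c_2,k^3c_3)$, and
(F2) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frames}]
Combine Propositions~\ref{getframe} and \ref{construct}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
We have $A(n,\Gamma)=\Z[K]$, where $K$ is the join of $\Gamma$ with the
simplex on $x_1,\ldots,x_n$. Given an $n$--colouring of $\Gamma$, put
$x_i$ in one class with the vertices of colour $i$. This is an
admissible colouring, so $\Z[K]$ is realizable by
Proposition~\ref{construct}(1).

Conversely, suppose that $\Z[K]$ is realizable, and choose a $2$--frame.
Every flat contains all the $x_i$. By (F2), all flats therefore have the
same basis $q_1,\ldots,q_n$ in degree $4$, and we can write
$F_\sigma=\{(q_i,c_i^\sigma)\}$, where $c_i^\sigma$ restricts to
$c_i^\tau$. Put $I_\sigma=\{i\mid c_i^\sigma\neq0\}$, so that
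$I_\tau\subseteq I_\sigma$ for $\tau\subseteq\sigma$.

Call a vertex of degree $6$ in $\sigma$ \emph{new} if it lies in no
smaller flat. Likewise call $i\in I_\sigma$ new if it lies in no
$I_\tau$ with $\tau\subsetneq\sigma$. Consider the elements of degree
$6$ in $\F_2[\sigma]$ which restrict to zero on all smaller flats. The
new vertices form a basis of this space. By (F1), so do the $c_i^\sigma$
with $i$ new. Hence we can choose, for each $\sigma$, a bijection from
the new vertices to the new indices.

Each vertex of $\Gamma$ is new in exactly one flat, so this assigns to
it a colour in $\{1,\ldots,n\}$. Every $i\in I_\sigma$ is new in some
flat $\tau\subseteq\sigma$. Thus the vertices of degree $6$ in $\sigma$
map onto $I_\sigma$, and by (F1) they do so bijectively. The two ends of
an edge lie in a common flat, and therefore have different colours.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{algorithm}]
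For a single prime, the existence of a frame is a finite problem.
Suppose that a $2$--frame has been found. The diagram of
Lemma~\ref{local} is then the completion of a diagram of products of
copies of $B\SU(2)$ and $B\SU(3)$. So the maps \eqref{lift} can be
defined over $\Z$, and they have odd determinants. If $p$ divides none
of these determinants, the images of the Chern classes form a
$p$--frame. This leaves an explicit finite list of primes to check.

Theorem~\ref{graph} reduces the NP--complete problem of
$3$--colourability to the realizability of $A(3,\Gamma)$, which proves
the second assertion.
\end{proof}

\begin{rem}\label{nocolouring}
Here is a realizable ring with no admissible colouring. Let $v$ and $e$
run through the vertices and edges of the complete graph on four
vertices. Take generators $x$ and $x_e$ of degree $4$, and generators
$y_{e,v}$ of degree $6$ for $v\in e$. The facets are
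$$
\sigma_e=\{x,x_e,y_{e,v},y_{e,w}\}\quad(e=vw),\qquad
\sigma_v=\{x\}\cup\{x_e,y_{e,v}\mid e\ni v\}.
$$
In an admissible colouring, the class of $x$ would contain one $y_{e,v}$
from each of the six facets $\sigma_e$. It could contain at most one
from each of the four facets $\sigma_v$, which is a contradiction.

To define a frame, choose $\epsilon(e,v)\in\{0,1\}$ with different
values at the two ends of each edge. On $\sigma_e$ take the pairs
$(x+\epsilon(e,w)x_e,\,y_{e,v})$ and $(x+\epsilon(e,v)x_e,\,y_{e,w})$.
On $\sigma_v$ put $q_v=x+\sum_{e\ni v}\epsilon(e,v)x_e$, and take
$(q_v,0)$ together with the three pairs
$$
\bigl(q_v+(\epsilon(e,w)-\epsilon(e,v))x_e,\ y_{e,v}\bigr),\qquad e=vw.
$$
The other flats are $\{x\}$, $\{x,x_e\}$ and $\{x,x_e,y_{e,v}\}$. On
each of them, all facets containing it give the same set of restricted
pairs, and this set satisfies (F1). We get a $p$--frame for every $p$,
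so $\Z[K]$ is realizable. The realization uses diagonal embeddings of
$\SU(2)$, which colourings cannot describe.
\end{rem}

\begin{rem}\label{prime3}
Here is a complex for which $\Z[\frac13][K]$ is realizable but $\Z[K]$
is not. Let $i$, $a$ and $b$ run through $\Z/4$. Take $x_i$ of degree
$4$ and $z_a,y_{ia}$ of degree $6$, and let $\rho$ be the set of all the
$x_i$. Consider the sets
$$
\{x_i,y_{ia}\},\qquad
\rho\cup\{y_{ia}\}\cup\{z_b\mid b\neq a\}\ \ (a\neq i),\qquad
\rho\cup\{y_{ii},z_{i+1},z_{i+2}\}.
$$
The facets of $K$ are obtained by adding a separate vertex of degree $2$
to each of them. The flats are the displayed sets, the empty set, the
sets $\{x_i\}$, and the unions of $\rho$ with at most three of the
$z_a$. The matrix of the forms $\sum_{i\neq a}x_i$ has determinant $-3$.
For $p\neq3$, the non-zero restrictions of the four pairs
$$
\Bigl(\sum_{i\neq a}x_i,\ z_a+\sum_{i\neq a}\sum_by_{ib}\Bigr)
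$$
therefore form a $p$--frame, once repetitions are discarded.

Suppose that there were a $3$--frame. The only non-zero square in $\F_3$
is $1$, so all flats containing $\rho$ have the same basis in degree
$4$. As in the proof of Theorem~\ref{graph}, we can label this basis
$q_a$ in such a way that $q_a$ is paired with a non-zero multiple of
$z_a$ on $\rho\cup\{z_a\}$. By (F2) for $\{x_i,y_{ia}\}$, a pair $(q,c)$
on a flat containing $y_{ia}$ has $x_i$ occurring in $q$ exactly when
$y_{ia}$ occurs in $c$.

On a flat of the second displayed kind, the partner of $q_a$ must be a
non-zero multiple of $y_{ia}$. So $x_i$ occurs in $q_a$ for $a\neq i$.
On a flat of the third kind only three partners are non-zero, so $x_i$
does not occur in $q_i$. By (F2) for $\{x_i\}$, the three non-zero
coefficients of $x_i$ are equal. Hence $\sum_aq_a=0$, contradicting
(F1).
\end{rem}

\section{Reflection groups on saturated complexes}

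In this section we prove Theorem~\ref{saturated}. We assume that $\Z[K]$
is realizable, and use the system of Proposition~\ref{system} for $p=2$.
The main step describes the effect of removing one vertex. Call a factor
\emph{large} if its dimension is at least $2$.

\begin{prop}\label{hyperplane}
Let $\tau$ and $\sigma=\tau\sqcup\{y\}$ be flats, with $|y|\geq6$.
\begin{enumerate}
\item There is exactly one large factor $\fs$ of $\ft_\sigma$ on which
$y$ does not vanish identically.
\item The subspace $\fs\cap\ft_\tau$ is a factor of $\ft_\tau$, and its
degrees are those of $\fs$ with $|y|$ removed.
\item The other large factors of $\ft_\sigma$ are factors of $\ft_\tau$,
with the same degrees. All remaining factors of $\ft_\tau$ are lines.
\end{enumerate}
\end{prop}

We first need to know which factors can occur. For a $2$--compact group
this is decided in \cite[\S4]{AG08}, by transferring the question along
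the root datum to a Lie group. We make the same transfer, but use
$K$--theory in place of centralizers.

\begin{lemma}\label{types}
The reflection group of each factor of each $\ft_\sigma$ is the Weyl
group of some $\SU(n)$ or $\Sp(n)$.
\end{lemma}

\begin{proof}
Write $L=L_\sigma$, $W=W_\sigma$ and $\Lambda=\Hom(L,\Z_2)$. The only
roots of unity in $\Q_2$ are $\pm1$, so each reflection $s$ has order
$2$. Write $s(a)=a-\alpha_s(a)b_s$ with $b_s\in L$ primitive and
$\alpha_s\in\Lambda$. This makes $(W,L)$ a $\Z_2$--root datum. By
\cite[Thm.~8.1]{AG09}, it is the product of the root datum of a compact
connected Lie group $G$ and some copies of the root datum of
$\operatorname{DI}(4)$.

If there were a factor of the second kind, then the image of
$H^*(\hat X;\F_2)$ in the cohomology of the corresponding subtorus would
be an unstable polynomial algebra of type $\{8,12,28\}$. No such algebra
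exists \cite[Pf.~of~Prop.~4.4]{AG08}, so the root datum is that of $G$.

Let $S=\Z_2[[\Lambda]]$ be the $2$--adic $K$--theory of $K(L,2)$, and
write $z^\lambda$ for the element given by $\lambda\in\Lambda$. The
powers of the augmentation ideal filter $S$, with associated graded ring
$\Z_2[L]$. Each $v\in\sigma$ is the leading term of an element
$f_v\in S$ which comes from $\hat X$. This element is $W$--invariant,
because its Chern character is. Since $\Z_2[L]^W=\Z_2[\sigma]$, it
follows that $S^W$ is the power series ring over $\Z_2$ on the $f_v$.

Let $J\in S$ be the Jacobian of the $f_v$, and let $\fq$ be a prime of
height one containing $J$. Then $S$ is ramified over $S^W$ at $\fq$, so
the inertia group of $\fq$ is non-trivial. For an element $w\neq1$ of
this group, $\fq$ contains all $z^\lambda-1$ with
$\lambda\in(1-w)\Lambda$. These generate an ideal whose height is the
rank of $1-w$. Hence $w$ is a reflection and $z^{\alpha_w}-1\in\fq$. In
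particular $\fq\neq(2)$, so the residue field at $\fq$ has
characteristic zero. The inertia group is therefore cyclic, hence of
order $2$, and $J$ has valuation $1$ at $\fq$. As $S$ is factorial, $J$
divides $\prod_s(z^{\alpha_s}-1)$. Taking leading terms, we see that the
Jacobian $\bar J$ of the polynomials $v\in\sigma$ divides
$\prod_s\alpha_s$. The two have the same degree, so
$\prod_s\alpha_s=c\bar J$ with $c\in\Z_2$.

The extension $\Z_2[\sigma]\subseteq\Z_2[L]$ is a finite free complete
intersection, so $\bar J$ generates its different \cite{SS75}. Hence
some $h/\bar J$ with $h\in\Z_2[L]$ has trace $1$, and
$$
\sum_{w\in W}\det(w)\,w(ch)=\prod_s\alpha_s .
$$
This says that the torsion index of $G$ is odd. By Demazure \cite{De73},
the primes dividing the torsion index are the torsion primes of $G$, and
$2$ is one of them unless all simple factors are of type $A$ or $C$.
\end{proof}

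\begin{proof}[Proof of Proposition~\ref{hyperplane}]
Put $|y|=2k$, and let $\ft_\tau\subseteq\ft_\sigma$ be the kernel of the
linear form $\ell$. The polynomial $y$ vanishes on all translates of
this hyperplane under $W_\sigma$, so there are at most $k$ of them. An
element preserving the hyperplane multiplies $\ell$ by $\pm1$. Writing
$W_i$ for the groups of the factors and $\ell_i$ for the restrictions of
$\ell$, we get
\begin{equation}\label{orbit}
\prod_i|W_i\ell_i|=|W_\sigma\ell|\leq2k.
\end{equation}

The ring $\Q_2[\sigma]$ is the tensor product of the invariant rings of
the factors, and $y$ is indecomposable in it. So there is a factor $\fs$
which has $2k$ among its degrees and on which $y$ is non-zero. It is
large since $k\geq3$, and $\ell$ is non-zero on it.

A non-zero linear form has an orbit of size at least $n$ under the Weyl
group of $\SU(n)$, and at least $2n$ under that of $\Sp(n)$. By
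Lemma~\ref{types}, $\fs$ thus contributes at least $k$ to the product
\eqref{orbit}, and any other large factor with $\ell_i\neq0$ would
contribute at least $3$. Hence $\ell$, and with it $y$, vanishes on all
factors other than $\fs$, with the possible exception of one line. This
proves (1).

A factor on which $\ell$ vanishes lies in $\ft_\tau$, and its group
stabilizes $\ft_\tau$. By Remark~\ref{factors} it is a factor of
$\ft_\tau$ with the same group. If there is no exceptional line, these
factors and the stable subspace $\fs\cap\ft_\tau$ span $\ft_\tau$. If
there is one, they span a subspace of codimension one, so $\ft_\tau$ has
one further factor. That factor is a line, and like the exceptional line
it has the single degree $4$. This proves (3).

Comparing the types of $\sigma$ and $\tau$, we now find that the degrees
of $\fs\cap\ft_\tau$ are those of $\fs$ with $2k$ removed. They include
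$4$ exactly once, so by Lemma~\ref{types} the subspace $\fs\cap\ft_\tau$
is a single factor. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{saturated}]
One direction is Proposition~\ref{construct}(1). For the other, suppose
that $K$ is saturated and that $\Z[K]$ is realizable. Let $\Delta$ be
the least flat. Divide it into blocks $\Delta_\fk$, one for each factor
$\fk$ of $\ft_\Delta$, such that the type of $\Delta_\fk$ is the
multiset of degrees of $\fk$.

Let $y\notin\Delta$ be a vertex of degree at least $6$. Then
$\Delta\cup\{y\}$ is a flat. Let $\fs_y$ be the factor of
$\ft_{\Delta\cup\{y\}}$ given by Proposition~\ref{hyperplane}, and
define the colour of $y$ to be the factor
$\kappa(y)=\fs_y\cap\ft_\Delta$. As classes we take the sets
$\Delta_\fk\cup\kappa^{-1}(\fk)$, together with a singleton for each
vertex of degree $4$ outside $\Delta$.

By saturation, it suffices to check admissibility on flats of the form
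$\sigma=\Delta\sqcup\lambda$, where all vertices of $\lambda$ have
degree at least $6$. For a large factor $\fs$ of $\ft_\sigma$, let
$\lambda(\fs)$ be the set of $y\in\lambda$ which are non-zero on $\fs$.
By Proposition~\ref{hyperplane}(1), $\lambda$ is the disjoint union of
these sets.

We claim that $\fs\cap\ft_\Delta$ is a factor of $\ft_\Delta$, and that
its degrees together with the type of $\lambda(\fs)$ make up the degrees
of $\fs$. We use induction on $|\lambda|$, the case $\lambda=\emptyset$
being trivial. If some $y\in\lambda$ lies outside $\lambda(\fs)$, remove
it; this leaves $\fs$ unchanged by Proposition~\ref{hyperplane}(3).
Otherwise $\lambda=\lambda(\fs)$, and if this set has one element the
claim is Proposition~\ref{hyperplane}(2). If it has more, choose
$y\in\lambda$ and put $\fs'=\fs\cap\ft_{\sigma\setminus\{y\}}$. Each
$y'\in\lambda\setminus\{y\}$ is non-zero on some large factor of
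$\ft_{\sigma\setminus\{y\}}$, but vanishes on those inherited from
$\ft_\sigma$. So $\fs'$ is large, and every such $y'$ is non-zero on it.
The claim follows from the induction hypothesis for $\fs'$ and
Proposition~\ref{hyperplane}(2).

Now let $y\in\lambda(\fs)$. By Proposition~\ref{hyperplane}, each large
factor is contained in a large factor after a vertex is added. Hence
$\fs_y$ lies in a large factor of $\ft_\sigma$. As $y$ is non-zero on
$\fs_y$, that factor is $\fs$, and therefore
$\kappa(y)=\fs\cap\ft_\Delta$. Different factors $\fs$ give different
factors $\fs\cap\ft_\Delta$. It follows that the class of $\fk$ meets
$\sigma$ either in $\Delta_\fk$, or in $\Delta_\fk\cup\lambda(\fs)$ for
the unique large $\fs$ with $\fs\cap\ft_\Delta=\fk$. The type of this
set is the multiset of degrees of $\fk$ or of $\fs$. By
Lemma~\ref{types} it is $\{4,6,\ldots,2n\}$ or $\{4,8,\ldots,4n\}$, so
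the colouring is admissible.
\end{proof}

\end{document}
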